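# Perfectoid purity does not deform

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhatt, Ma, Patakfalvi, Schwede, Tucker, Waldron and Witaszek proved that a local complete intersection $R$ is perfectoid pure whenever $R/fR$ is, and hoped that the complete intersection hypothesis is unnecessary. We show that it cannot be weakened to "Gorenstein". For every prime $p$ we construct a four-dimensional normal Gorenstein domain of mixed characteristic which is $F$-pure modulo a nonzerodivisor but is not even lim-perfectoid injective. For $p=2$ we give a seven-dimensional example in which the nonzerodivisor is $p$. We also prove that the log canonical form of inversion of adjunction does hold for normal perfectoid pure divisors in $\mathbb Q$-Gorenstein rings.

## 1. Introduction

Let $(R,\mathfrak m)$ be a Noetherian local ring of residue characteristic $p>0$. Following [BMP2], $R$ is *perfectoid pure* if it has a pure map to a perfectoid ring. It is *lim-perfectoid injective* if
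$$H^i_{\mathfrak m}(R)\to H^i_{\mathfrak m}(R_{\rm perfd})$$
is injective for all $i$, where $R_{\rm perfd}$ is the absolute perfectoidization. The other two notions of [BMP2], *perfectoid injective* and *lim-perfectoid pure*, lie between these. In characteristic $p$, perfectoid pure means $F$-pure.

**Deformation problem.** Let $f\in\mathfrak m$ be a nonzerodivisor in a Gorenstein local ring $R$. If $R/fR$ is perfectoid pure, is $R$ perfectoid pure?

### Previous results

In characteristic $p$ the answer is yes by Fedder [Fe], and this extends to $\mathbb Q$-Gorenstein rings [PS]. Fedder also showed that $F$-injectivity deforms in Cohen–Macaulay rings, so the recent counterexample of Schwede–Simpson [SS] is not Cohen–Macaulay. The characteristic zero analogue is Kawakita's inversion of adjunction [Ka].

In mixed characteristic the following was known.

* The answer is yes for complete intersections [BMP2, Theorem B]. The authors write that they "hope that the LCI condition is unnecessary". Still for complete intersections, the result was extended to quasi-$F$-split special fibres [Yo] and to pairs [CFM+].
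* Baily, Dovgodko, Simpson and Westbrook [BDSW, Theorem 5.7] obtained a positive answer when $R$ is complete and $R/pR$ is an $F$-pure Gorenstein domain, conditionally on their Conjecture 1.2 about the local cohomology of absolute integral closures.
* Sato and Takagi [ST, Theorems 3.7 and 3.8] proved log canonicity of a $\mathbb Q$-Gorenstein ring $R$, and of the pair $(R,\operatorname{div}f)$, when $R/fR$ is normal, $F$-finite and $F$-pure of characteristic $p$. For perfectoid pure $R/fR$ of mixed characteristic, this conclusion follows from [BMP2, CFM+] when $R$ is a complete intersection.

### New results

Put $W=W(\overline{\mathbb F}_p)$, and let $\zeta$ be a primitive $p$-th root of unity.

**Theorem A.**

1. *Let $p$ be any prime. Let $V$ be a discrete valuation ring finite over $W[\zeta]$, with uniformizer $\pi\notin pV$. (This last condition is automatic for odd $p$.) There is a complete normal Gorenstein local domain $R$ of dimension $4$, flat over $V$, such that $R/\pi R$ is a normal $F$-pure isolated singularity and $R$ is not lim-perfectoid injective.*
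2. *Let $p=2$. There is a complete normal Gorenstein local domain $R$ of dimension $7$, flat over $W$, such that $R/pR$ is a normal $F$-pure domain and $R$ is not lim-perfectoid injective.*

Thus the deformation problem has a negative answer for every $p$, and for all four notions of [BMP2]. By [BDSW, Theorem 5.7], part (2) also disproves Conjecture 1.2 of that paper for $p=2$.

The main geometric consequence that a positive answer would have had is nevertheless true.

**Theorem B.** *Let $(R,\mathfrak m)$ be a complete normal $\mathbb Q$-Gorenstein local domain with perfect residue field of characteristic $p$. Let $f_1,\dots,f_r\in\mathfrak m$ be a regular sequence such that $S=R/(f_1,\dots,f_r)$ is normal, of mixed characteristic, and perfectoid pure. Then $(\operatorname{Spec}R,\operatorname{div}(f_1\cdots f_r))$ is log canonical.*

There is no restriction on the index of $K_R$.

### Method

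Sato and Takagi convert $F$-purity into the existence of a nonzero element $c$ with $c\in\tau(c^{1-\varepsilon})$ for all $\varepsilon>0$ [ST, Lemma 3.6]. Dually, a class killed by $c^{1-\varepsilon}$ on a cover is already killed by $c$. Theorem B uses a perfectoid version of this statement. In Section 2 we establish an excision lemma for perfectoidizations. We then use it in two directions.

For Theorem B it produces the element $c$, and we run the iteration of Kawakita and Sato–Takagi.

For Theorem A the excision lemma gives an obstruction. If a cohomology class dies on the quotient stack of a finite group action that is free in characteristic zero, then $\pi$ times that class dies in the perfectoidization. We use a Heisenberg group acting on a cone over an ordinary abelian surface to kill a generator of $H^2(\mathcal O/p)$. The construction relies on the map $\mathbb Z/p\to\mu_p$ that is an isomorphism on the generic fibre and zero on the special fibre. This is a familiar source of examples; see [BMS, §2] and [LL].

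## 2. Perfectoidization and finite covers

For a ring $T$, put $T_{\rm perfd}=R\Gamma_{\rm arc}(\operatorname{Spf}T^{\wedge}_p,\mathcal O)\in D(T)$. We use the following properties ([BS, §8], [BMP2, §§1, 3]).

* Every map from $T$ to a perfectoid ring factors through $T\to T_{\rm perfd}$.
* The functor $(-)_{\rm perfd}$ satisfies descent along integral maps that are surjective on spectra, because these are arc-covers.
* Consequently it inverts universal homeomorphisms. Such a map and its diagonal are both covers, so it is an isomorphism of arc-sheaves.

The next lemma is a form of the excision principle of [BS, §8].

**Lemma 2.1.** *Let $T\to C$ be an integral ring map that is surjective on spectra. Let $I\subset T$ be an ideal such that $T[1/x]\to C[1/x]$ is an isomorphism for all $x\in I$. Put $Q=\operatorname{im}(T)+IC\subset C$. Then $T_{\rm perfd}\to Q_{\rm perfd}$ is an isomorphism.*

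*Proof.* The map $\operatorname{Spec}Q\to\operatorname{Spec}T$ is integral, surjective, and an isomorphism away from $V(I)$. Since $(IC)^2\subset IQ$, every prime of $Q$ over $V(I)$ contains $IC$. Moreover $Q/IC$ is a quotient of $T$. So the map is injective and induces trivial residue field extensions. It is therefore a universal homeomorphism. ∎

Let a finite group $\Gamma$ act on a ring $P$, and put $R=P^\Gamma$. Let $C^\bullet(\Gamma,P)$ be the standard cochain complex, with $C^n=\operatorname{Map}(\Gamma^n,P)$. It comes from a cosimplicial $R$-algebra.

For an open set $U\subset\operatorname{Spec}R$ and $\mathcal K\in D(R)$, we write $H^i(U,\mathcal K)$ for the cohomology of the associated quasi-coherent complex. In particular, $H^i(U,C^\bullet(\Gamma,P))$ is the $\Gamma$-equivariant cohomology of $\mathcal O$ on the preimage of $U$ in $\operatorname{Spec}P$.

**Proposition 2.2.** *Let $V$ be a discrete valuation ring of mixed characteristic $(0,p)$ with uniformizer $\pi$. Suppose that $\Gamma$ acts $V$-linearly on a $V$-algebra $P$, with $R=P^\Gamma$ Noetherian. Let $U=\operatorname{Spec}R\setminus V(\mathfrak a)$, and assume that $\operatorname{Spec}P\to\operatorname{Spec}R$ is a $\Gamma$-torsor over $U[1/p]$.*

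*If the image of $e\in H^i(U,\mathcal O)$ in $H^i(U,C^\bullet(\Gamma,P))$ is divisible by $p^r$, then the image of $\pi e$ in $H^i(U,R_{\rm perfd})$ is divisible by $p^r$.*

*Proof.* Put $I=\pi\mathfrak a$ and $C^\bullet=C^\bullet(\Gamma,P)$. Let $T^n=P^{\otimes_R(n+1)}$ be the Čech nerve of $R\to P$. The formula
$$x_0\otimes\dots\otimes x_n\longmapsto\Big((\gamma_1,\dots,\gamma_n)\mapsto x_0\cdot\gamma_1(x_1)\cdots(\gamma_1\cdots\gamma_n)(x_n)\Big)$$
defines a map $T^\bullet\to C^\bullet$ of cosimplicial $R$-algebras. Each $T^n\to C^n$ is integral and is an isomorphism away from $V(I)$. It is surjective on spectra because $\Gamma$ acts transitively on the geometric fibres of $\operatorname{Spec}P\to\operatorname{Spec}R$.

The rings $Q^n=\operatorname{im}(T^n)+IC^n$ form a cosimplicial subalgebra of $C^\bullet$. Descent and Lemma 2.1 give
$$R_{\rm perfd}\simeq\operatorname{Tot}(T^\bullet_{\rm perfd})\simeq\operatorname{Tot}(Q^\bullet_{\rm perfd}).$$
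Hence $R\to R_{\rm perfd}$ factors in $D(R)$ as $R\to Q^\bullet\to R_{\rm perfd}$.

On $U$ we have $I\mathcal O_U=\pi\mathcal O_U$. So multiplication by $\pi$ is a map of complexes of sheaves $C^\bullet|_U\to Q^\bullet|_U$. The composite
$$\mathcal O_U\to C^\bullet|_U\xrightarrow{\ \pi\ }Q^\bullet|_U\to R_{\rm perfd}|_U$$
is $\pi$ times the canonical map. Now take $H^i$. ∎

## 3. Proof of Theorem A

### 3.1. The group action

Put $k=\overline{\mathbb F}_p$, $V_0=W[\zeta]$ and $K=V_0[1/p]$. Let $Z=\langle\zeta\rangle$, viewed as an abstract group. It is the group of all roots of unity of $p$-power order in $V_0$.

Let $E/V_0$ be the base change of the Serre–Tate canonical lift of an ordinary elliptic curve $E_0/k$. Then $E[p^\infty]\cong\mu_{p^\infty}\times\mathbb Q_p/\mathbb Z_p$. The points
$$s=(\zeta,0),\qquad t=(1,1/p)$$
of $E(V_0)$ form a basis of $E[p](\overline K)$. On the special fibre, $s$ becomes $0$ and $t$ still has order $p$.

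Choose $g\in\mathrm{SL}_2(\mathbb Z)$, of order $\ell$, and a set $\Lambda$ of linear forms on $\mathbb Z^2$ as follows.

| | $g(x,y)$ | $\ell$ | $\Lambda$ |
|---|---|---|---|
| $p$ odd | $(-y,x)$ | $4$ | $\{x,y\}$ |
| $p=2$ | $(y,-x-y)$ | $3$ | $\{x,y,x+y\}$ |

In both cases:

* $\ell$ is a prime power prime to $p$, and $g$ permutes $\Lambda$ up to sign.
* The form $q(a,b)=\sum_{\lambda\in\Lambda}\lambda(a)\lambda(b)$ is $g$-invariant and nondegenerate modulo $p$.
* The matrices $g-1$ and $g-g^{-1}$ are invertible modulo $p$.

The group $G=\langle g\rangle$ acts on $Y=E\times E$. It preserves the ample divisor $D=\sum_\lambda\lambda^{-1}(0)$, where each $\lambda$ is viewed as a map $Y\to E$. Put
$$L=\mathcal O_E(p[0]),\qquad N=\mathcal O_Y(p\ell D)=\bigotimes_{\lambda\in\Lambda}(\lambda^*L)^{\otimes\ell}.$$
Let $G$ act on $N$ by its natural action, twisted by a faithful character $\chi\colon G\to W^\times$.

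For $a=(a_1,a_2)\in\mathbb F_p^2$, write $a\cdot t=(a_1t,a_2t)$, and similarly for $s$. Put
$$h_a=a\cdot t+(ga)\cdot s,\qquad H=\{h_a:a\in\mathbb F_p^2\}\subset Y(V_0).$$
The subgroup $H$ is $G$-stable. It reduces isomorphically onto $\langle t\rangle^2$ on the special fibre, so it acts freely on $Y$ by translations.

Let $\Gamma_0$ be the set of automorphisms of the pair $(Y,N)$ that have $p$-power order and lie over a translation in $H$.

**Lemma 3.1.** *The set $\Gamma_0$ is a nonabelian group normalized by $G$. It is a central extension $1\to Z\to\Gamma_0\to H\to1$, where $Z$ acts by scalars.*

*Proof.* Let $h\in\{s,t\}$. There is a $K$-rational divisor on $E_K$ that is linearly equivalent to $p[0]$ and invariant under translation by $h$. For odd $p$, take $\sum_{j\in\mathbb F_p}[jh]$. For $p=2$, take $[y]+[-y]$, where $y=(\sqrt{-1},0)$ or $y=(1,1/4)$, so that $2y=h$.

Hence translation by $h$ lifts to an automorphism $\hat h$ of $(E_K,L_K)$ of order $p$. Since $h$ is $p$-torsion, the translation also has a lift over $V_0$. The two lifts differ by a scalar in $K^\times$ whose $p$-th power is a unit. So $\hat h$ is an automorphism over $V_0$.

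The commutator of $\hat s$ and $\hat t$ is, up to inversion, the Weil pairing of $s$ and $t$ [Mu, §23]. It is therefore a primitive $p$-th root of unity $\zeta'$. Now
$$\hat h_a=\bigotimes_{\lambda\in\Lambda}\Big(\lambda^*\big(\hat t^{\,\lambda(a)}\hat s^{\,\lambda(ga)}\big)\Big)^{\otimes\ell}$$
is an automorphism of $(Y,N)$ over translation by $h_a$, and $\hat h_a\hat h_b\in Z\,\hat h_{a+b}$. The commutator of $\hat h_a$ and $\hat h_b$ is $\zeta'$ raised to the power
$$\pm\ell\big(q(ga,b)-q(a,gb)\big)=\pm\ell\, q\big((g-g^{-1})a,b\big).$$
This is not identically zero modulo $p$. So $\bigcup_a Z\hat h_a$ is a nonabelian group of order $p^3$.

Every lift of translation by $h_a$ has the form $u\hat h_a$ with $u\in V_0^\times$. It has $p$-power order exactly when $u\in Z$. So the group just constructed is $\Gamma_0$. The definition of $\Gamma_0$ shows that $G$ normalizes it. ∎

Put $\Gamma=\Gamma_0\rtimes G$ and $\overline\Gamma=\Gamma/Z=H\rtimes G$. The subgroup $Z$ is central in $\Gamma$.

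### 3.2. The ring

Let $V$ be any discrete valuation ring finite over $V_0$, with uniformizer $\pi$. For now we allow $\pi V=pV$. Base change everything to $V$, and define
$$P=\bigoplus_{j\ge0}H^0(Y,N^j),\qquad R=P^\Gamma.$$
These are finitely generated flat graded $V$-algebras, and $P$ is finite over $R$. Let $R_+$ be the ideal generated by the elements of positive degree, and put $U=\operatorname{Spec}R\setminus V(R_+)$.

Let $X=Y/H$, an abelian scheme over $V$. The group $H=\Gamma_0/Z$ acts on $N^p$, so $N^p$ descends to an ample line bundle $M$ on $X$. Then
$$P^Z=\bigoplus_{j\ge0}H^0(Y,N^{pj}),\qquad \widetilde R:=P^{\Gamma_0}=\bigoplus_{j\ge0}H^0(X,M^j),\qquad R=\widetilde R^{\,G}.$$
Let $U_P$, $U'$ and $\widetilde U$ be the preimages of $U$ in the spectra of $P$, $P^Z$ and $\widetilde R$. They are the $\mathbb G_m$-torsors attached to $N$, $N^p$ and $M$.

**Lemma 3.2.** *The map $U_P[1/p]\to U[1/p]$ is a $\Gamma$-torsor, and $U'\to U$ is a $\overline\Gamma$-torsor. In particular $U$ is smooth over $V$.*

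*Proof.* It suffices to show that elements of prime order fix no geometric point.

An element of order $p$ lies in $\Gamma_0$, respectively $H$. If its image in $H$ is nontrivial, it acts freely on $Y$. A nontrivial element of $Z$ scales the fibres of $N$, so it acts freely on $U_P[1/p]$.

An element of any other prime order is conjugate to some $\gamma\in G$, by Sylow's theorem. At a fixed point in $Y$, it acts on the fibre of $\mathcal O_Y(D)$ by an $\ell$-th root of unity. So it acts on the fibres of $N$ and $N^p$ by $\chi(\gamma)$ and $\chi(\gamma)^p$. These differ from $1$ in every residue field. ∎

**Lemma 3.3.** *The ring $S=R/\pi R$ is a three-dimensional normal Gorenstein $F$-split domain, smooth away from its vertex.*

*Proof.* The special fibre of $X$ is $X_0=E_1\times E_1$, where $E_1=E_0/\langle t\rangle$. The group $G$ acts on it through the matrix $g$. Ample line bundles on abelian varieties have no higher cohomology, and $|G|$ is invertible in $V$. Hence
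$$S=\Big(\bigoplus_{j\ge0}H^0(X_0,M_0^j)\Big)^G.$$
So $S$ is a normal domain of dimension three. The ordinary abelian surface $X_0$ is $F$-split [MeSr]. Therefore its section ring is $F$-split, and so is the direct summand $S$.

We have $H^i_{S_+}(S)=0$ for $i\le1$, and
$$H^i_{S_+}(S)=\Big(\bigoplus_{j\in\mathbb Z}H^{i-1}(X_0,M_0^j)\Big)^G\qquad(i\ge2).$$
Now $H^1(X_0,M_0^j)=0$ for $j\neq0$. Also $H^1(X_0,\mathcal O)^G=0$, because $g-1$ is invertible modulo $p$. So $S$ is Cohen–Macaulay.

Since $\det g=1$, the sheaf $\omega_{X_0}$ has a $G$-invariant generator. By Serre duality, the graded dual of $H^3_{S_+}(S)$ is therefore isomorphic to $S$. So $S$ is Gorenstein. Smoothness away from the vertex follows from Lemma 3.2. ∎

### 3.3. The cohomology class

We have
$$H^i(U,\mathcal O)=H^i(\widetilde U,\mathcal O)^G=\Big(\bigoplus_{j\in\mathbb Z}H^i(X,M^j)\Big)^G,$$
and likewise modulo $p$. This vanishes for $i>2$.

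The group $G$ acts trivially on $H^2(X,\mathcal O)\cong V$, since it does so modulo $\pi$ and has order prime to $p$. Thus $H^2(X,\mathcal O)$ is the degree zero summand of $H^2(U,\mathcal O)=H^3_{R_+}(R)$.

**Lemma 3.4.** *There is a generator $e$ of $H^2(X,\mathcal O)$ whose image in $H^2(U,C^\bullet(\Gamma,P))$ is divisible by $p$.*

*Proof.* Identify $Z$ with $\mathbb F_p$. Let $\kappa\in H^2(\overline\Gamma,\mathbb F_p)$ be the class of the central extension $\Gamma\to\overline\Gamma$.

By Lemma 3.2, the map $\mathcal O_U/p\to (C^\bullet(\overline\Gamma,P^Z)/p)|_U$ is a quasi-isomorphism. So $\kappa$ defines, through $\mathbb F_p\to P^Z/p$, a class
$$\alpha\in H^2(U,\mathcal O/p).$$
The image of $\alpha$ in $H^2(U,C^\bullet(\Gamma,P)/p)$ is the image of the inflation of $\kappa$ to $\Gamma$. An extension splits when pulled back to itself, so this inflation is zero.

On $\widetilde U=U'/H$, the class $\alpha$ is pulled back from the class in $H^2(X,\mathcal O/p)$ defined by $\kappa|_H$ and the $H$-torsor $Y\to X$. So $\alpha$ lies in the degree zero summand $H^2(X,\mathcal O)/p$. We claim that it is nonzero modulo $\pi$.

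Let $x_1,x_2\in H^1(H,\mathbb F_p)$ be the coordinates $h_a\mapsto a_i$, and let $\beta$ be the Bockstein operator. The group $H^2(H,\mathbb F_p)$ has basis $x_1x_2,\ \beta x_1,\ \beta x_2$. The last two span the classes of abelian extensions. Since $\Gamma_0$ is nonabelian,
$$\kappa|_H=u\,x_1x_2+u_1\,\beta x_1+u_2\,\beta x_2\qquad\text{with }u\ne0.$$

On the special fibre, $Y\to X$ is the product of two copies of the connected $\mathbb Z/p$-torsor $E_0\to E_1$. By the Artin–Schreier sequence, this torsor has nonzero class in $H^1(E_1,\mathcal O)$. By Künneth, $x_1x_2$ has nonzero image in $H^2(X_0,\mathcal O)$. The images of the $\beta x_i$ are pulled back from a curve, so they vanish. This proves the claim.

Any lift $e\in H^2(X,\mathcal O)$ of $\alpha$ is therefore a generator, and it maps to zero in $H^2(U,C^\bullet(\Gamma,P)/p)$. The terms of $C^\bullet(\Gamma,P)$ are $p$-torsion free, so the long exact sequence gives the divisibility. ∎

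### 3.4. Conclusion

For part (1) of Theorem A, take $V$ as in the statement and $r=1$. For part (2), take $V=V_0=W$, $\pi=2$ and $r=2$. In both cases
$$\pi\notin p^rV.\tag{3.1}$$

Put $R_r=R^{\otimes_V r}=(P^{\otimes_V r})^{\Gamma^r}$. Let $\mathfrak b$ be its ideal of elements of positive degree, and let $\mathfrak m=(\pi,\mathfrak b)$.

By Lemma 3.3, and because $k$ is algebraically closed, $R_r/\pi=S^{\otimes_k r}$ is a normal Gorenstein $F$-split domain of dimension $3r$. These properties pass to its completion at the vertex. Normality and the Gorenstein property lift from a Cartier divisor. So the $\mathfrak m$-adic completion $\widehat R_r$ is a normal Gorenstein domain of dimension $3r+1$. It remains to show that $\widehat R_r$ is not lim-perfectoid injective.

Let $U^r\subset\operatorname{Spec}R_r$ be the $r$-fold product of $U$ over $V$. Consider the external product $e^{\boxtimes r}\in H^{2r}(U^r,\mathcal O)$. By Lemma 3.4, its image in $\Gamma^r$-equivariant cohomology is divisible by $p^r$. Lemma 3.2 and Proposition 2.2 then give:
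$$\text{the image of }\pi e^{\boxtimes r}\text{ in }H^{2r}\big(U^r,(R_r)_{\rm perfd}\big)\text{ is divisible by }p^r.\tag{3.2}$$

Tensoring $r$ copies of the boundary map $R\Gamma(U,\mathcal O)\to R\Gamma_{R_+}(R)[1]$ gives a map
$$H^{2r}(U^r,\mathcal K)\to H^{3r}_{\mathfrak b}(\mathcal K),$$
natural in $\mathcal K\in D(R_r)$. For $\mathcal K=R_r$ it sends $e^{\boxtimes r}$ to
$$\pm e^{\otimes r}\in H^{3r}_{\mathfrak b}(R_r)=H^3_{R_+}(R)^{\otimes_V r}.$$
This element generates a direct summand isomorphic to $V$. By (3.1), $\pi e^{\otimes r}$ is nonzero in $H^{3r}_{\mathfrak b}(R_r)/p^r$. By (3.2), it maps to zero in $H^{3r}_{\mathfrak b}((R_r)_{\rm perfd})/p^r$.

Finally, write $\mathcal K/p^r$ for the cone of $p^r$ on $\mathcal K$. There are natural maps
$$H^{3r}_{\mathfrak b}(\mathcal K)/p^r\hookrightarrow H^{3r}_{\mathfrak b}(\mathcal K/p^r)=H^{3r}_{\mathfrak m}(\mathcal K/p^r)\longrightarrow H^{3r+1}_{\mathfrak m}(\mathcal K).$$
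For $\mathcal K=R_r$ the last map is injective, because $H^{3r}_{\mathfrak m}(R_r)=0$. So $\pi e^{\otimes r}$ yields a nonzero element in the kernel of
$$H^{3r+1}_{\mathfrak m}(R_r)\to H^{3r+1}_{\mathfrak m}\big((R_r)_{\rm perfd}\big).$$
Completion does not change the source, and $R_r\to(\widehat R_r)_{\rm perfd}$ factors through $(R_r)_{\rm perfd}$. Hence $\widehat R_r$ is not lim-perfectoid injective. This proves Theorem A. ∎

## 4. Proof of Theorem B

The notation of Section 3 is no longer in force. Let $(R,\mathfrak m)$ be a complete normal local domain of mixed characteristic and dimension $d$. Let $R^+$ be an absolute integral closure, and let $E_R=H^d_{\mathfrak m}(\omega_R)$ be the injective hull of the residue field. For $h\in R^+$ put
$$Z_R(h)=\{\eta\in E_R:\ \eta\otimes h=0\text{ in }E_R\otimes_RR^+\},\qquad \tau_R(h)=\operatorname{Ann}_RZ_R(h).$$
Rational powers in $R^+$ are well defined up to roots of unity, which do not affect these definitions.

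We use two known results.

**(F1)** [Bh, §5]. We have $H^i_{\mathfrak m}(R^+)=0$ for $i<d$. If $R$ is regular, then $R/p^m\to R^+/p^m$ is faithfully flat for all $m$.

**(F2)** [MS, Theorem 6.21], with [BMP1, §4] for the algebra $R^+$. Suppose that $R$ is $\mathbb Q$-Gorenstein and that $h$ is a product of nonnegative rational powers of nonzero elements of $R$. Then $\tau_R(h)$, which is the $+$-test ideal of $(R,\operatorname{div}h)$, is contained in the multiplier ideal. That is,
$$v(b)>v(h)-a(v)$$
for every $b\in\tau_R(h)$ and every prime divisor over $\operatorname{Spec}R$, with valuation $v$ and log discrepancy $a(v)$.

The first lemma is the perfectoid version of [ST, Lemma 3.6]. A related comparison, also using a discriminant, appears in [CLM+, §5].

**Lemma 4.1.** *Let $S$ be a complete normal local domain of mixed characteristic with perfect residue field $k$. If $S$ is perfectoid pure, there is $0\ne c\in S$ with $c\in\tau_S(c^{1-\varepsilon})$ for all rational $0<\varepsilon\le1$.*

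*Proof.* Choose a finite extension $A=W(k)[[x_2,\dots,x_n]]\subset S$. Choose $0\neq c\in A$ such that $A[1/c]\to S[1/c]$ is étale.

Let $A_e=A[p^{1/p^e},x_2^{1/p^e},\dots,x_n^{1/p^e}]\subset A^+$, and let $A_\infty$ be the $p$-completion of $\bigcup_eA_e$. Since $S$ is perfectoid pure, the map from $S$ to the perfectoid ring $B=(S\otimes_AA_\infty)_{\rm perfd}$ is pure [BMP2, §§1, 4].

The $p$-completed tensor product $B'=B\,\widehat\otimes_{A_\infty}\widehat{A^+}$ is perfectoid. Apply (F1) to the regular rings $A_e$ and pass to the limit. This shows that $A^+/p^m$ is faithfully flat over $A_\infty/p^m$. Hence $B/p^m\to B'/p^m$ is faithfully flat for all $m$. Since $E_S$ is $p$-power torsion,
$$E_S\to E_S\otimes_SB'\quad\text{is injective.}\tag{4.1}$$

Consider the integral map
$$T=S\otimes_AA^+\longrightarrow C=\prod_\sigma A^+,$$
where $\sigma$ runs over the finitely many $A$-algebra embeddings $S\to A^+$. It is an isomorphism after inverting $c$.

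It is also surjective on spectra. Indeed, let $\widetilde S\subset A^+$ be the normalization of $A$ in the Galois closure of $\operatorname{Frac}S$. The Galois group acts transitively on the geometric fibres of $\operatorname{Spec}\widetilde S\to\operatorname{Spec}A$. So if geometric points $u\colon S\to\Omega$ and $w\colon A^+\to\Omega$ agree on $A$, then $u=w\circ\sigma$ for some $\sigma$.

Apply Lemma 2.1 with $I=(1\otimes c^\varepsilon)$, so that $Q=\operatorname{im}(T)+c^\varepsilon C$. The map $T\to B'$ extends to a $T$-linear map
$$Q\to H^0(Q_{\rm perfd})=H^0(T_{\rm perfd})\to B'.$$
Composing with $c^\varepsilon\colon C\to Q$ gives an $S$-linear map $\psi\colon C\to B'$ with $\psi(c^{1-\varepsilon})=c$.

Let $\eta\in Z_S(c^{1-\varepsilon})$. Each factor of $C$ is an absolute integral closure of $S$, so $\eta\otimes c^{1-\varepsilon}=0$ in $E_S\otimes_SC$. Applying $\psi$ gives $c\eta\otimes1=0$ in $E_S\otimes_SB'$. By (4.1), $c\eta=0$. ∎

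The second lemma is a variant of the restriction theorem of Ma–Schwede [MS, Theorem 6.27].

**Lemma 4.2.** *Let $R$ be as above and $\mathbb Q$-Gorenstein. Let $0\ne f\in\mathfrak m$ be such that $S=R/fR$ is normal of mixed characteristic. Write $S^+=R^+/\mathfrak q$ for a prime $\mathfrak q$ over $fR$, and identify $E_S$ with the $f$-torsion of $E_R$. Then $S$ is $\mathbb Q$-Gorenstein, and*
$$Z_R(f^{1-\delta}h)\cap E_S\subset Z_S(\bar h)$$
*for all rational $0<\delta\le1$ and all $h\in R^+$, where $\bar h$ is the image of $h$ in $S^+$.*

*Proof.* Write $\omega=R(K_R)$ and $nK_R=\operatorname{div}u$. Then $\omega\subset\omega^+:=u^{-1/n}R^+$. Put $\bar\omega=\omega/f\omega$.

At each regular point of $\operatorname{Spec}S$, the ring $R$ is regular. There we have $\bar\omega\cong\omega_S$ and $\omega\otimes_RR^+\cong\omega^+$. The singular locus of $S$ has codimension at least two. So $S$ is $\mathbb Q$-Gorenstein, and
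$$H^{d-1}_{\mathfrak m}(\bar\omega)\otimes_SS^+=H^{d-1}_{\mathfrak m}(\bar\omega\otimes_SS^+)\xrightarrow{\ \sim\ }H^{d-1}_{\mathfrak m}(\omega^+\otimes_{R^+}S^+).\tag{4.2}$$

Consider the commutative diagram with exact rows
$$\begin{array}{ccccccccc}
0&\to&\omega&\xrightarrow{\ f\ }&\omega&\to&\bar\omega&\to&0\\
&&\downarrow{\scriptstyle f^{1-\delta}h}&&\downarrow{\scriptstyle h}&&\downarrow{\scriptstyle h}\\
0&\to&\omega^+&\xrightarrow{\ f^\delta\ }&\omega^+&\to&\omega^+/f^\delta\omega^+&\to&0.
\end{array}$$
The connecting map $\partial\colon H^{d-1}_{\mathfrak m}(\bar\omega)\to E_R$ of the top row has image $E_S$. The corresponding connecting map of the bottom row is injective by (F1).

Let $\eta=\partial\eta'$ lie in $Z_R(f^{1-\delta}h)$. Then $h\eta'$ vanishes in $H^{d-1}_{\mathfrak m}(\omega^+/f^\delta\omega^+)$. Since $f^\delta\in\mathfrak q$, it also vanishes in $H^{d-1}_{\mathfrak m}(\omega^+\otimes_{R^+}S^+)$. By (4.2), $\eta'\otimes\bar h=0$. Applying $\partial\otimes1$ gives $\eta\otimes\bar h=0$ in $E_S\otimes_SS^+$. ∎

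*Proof of Theorem B.* We follow the iteration of [Ka] and [ST, Theorem 3.7]. Normality lifts from Cartier divisors, so each ring $R/(f_1,\dots,f_i)$ is normal of mixed characteristic. By Lemma 4.2, each is $\mathbb Q$-Gorenstein.

Put $F=f_1\cdots f_r$, and suppose that $(\operatorname{Spec}R,\operatorname{div}F)$ is not log canonical. Then there are a divisorial valuation $v$ and a rational number $0<\delta<1$ such that
$$\gamma:=(1-\delta)v(F)-a(v)>0.$$

Let $c\in S$ be as in Lemma 4.1, and let $b\in R$ be any lift of $c$. Choose a rational $0<\varepsilon<1$ with $\varepsilon v(b)<\gamma$, and put $h=F^{1-\delta}b^{1-\varepsilon}$. Applying Lemma 4.2 $r$ times gives
$$Z_R(h)\cap E_S\subset Z_S(c^{1-\varepsilon}).$$
By Lemma 4.1, $c$ kills the right side. By Matlis duality, the annihilator in $R$ of the left side is $\tau_R(h)+(f_1,\dots,f_r)$. So $c$ has a lift $b'\in\tau_R(h)$. By (F2),
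$$v(b')>v(h)-a(v)=\gamma+(1-\varepsilon)v(b)>v(b).$$

Since $v$ is integer valued, repeating this step shows that $c\in\mathfrak b_nS$ for all $n$, where $\mathfrak b_n=\{x\in R:v(x)\ge n\}$. We have $\bigcap_n\mathfrak b_n=0$ and $R$ is complete. By Chevalley's lemma, each power of $\mathfrak m$ contains some $\mathfrak b_n$. Hence $c\in\bigcap_j\mathfrak m^jS=0$, a contradiction. ∎

## 5. Remarks

**The role of the polarization.** The class $x_1x_2$ of Lemma 3.4 is nonzero in $H^2_{\text{ét}}(X_{\overline K},\mathbb F_p)$. It dies only on the punctured cone. Since $R$ is a direct summand of $\widetilde R$, our proof also shows that $H^4_{\mathfrak m}(\widetilde R)\to H^4_{\mathfrak m}(\widetilde R_{\rm perfd})$ is not injective when $V$ is ramified. On the other hand, the primitive comparison theorem indicates that $X$ itself is lim-perfectoid split. So the Calabi–Yau case of the global-to-local statement [IY, Theorem A(2)] appears to need an extra hypothesis on the base or on the polarization. Nothing above depends on this remark or on [IY].

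**What is not decided here.** For odd $p$ our construction needs $\zeta\in V$. It does not settle the special case $f=p$ of the deformation problem for odd $p$. We also do not know whether $4$ is the smallest dimension of a Gorenstein counterexample.

## References

[BDSW] B. Baily, K. Dovgodko, A. Simpson, J. Westbrook, *On deformation of perfectoid purity in Gorenstein domains*, arXiv:2504.02966.

[Bh] B. Bhatt, *Cohen–Macaulayness of absolute integral closures*, arXiv:2008.08070.

[BMP1] B. Bhatt, L. Ma, Z. Patakfalvi, K. Schwede, K. Tucker, J. Waldron, J. Witaszek, *Globally +-regular varieties and the minimal model program for threefolds in mixed characteristic*, Publ. Math. IHÉS 138 (2023).

[BMP2] The same authors, *Perfectoid pure singularities*, arXiv:2409.17965.

[BMS] B. Bhatt, M. Morrow, P. Scholze, *Integral p-adic Hodge theory*, Publ. Math. IHÉS 128 (2018).

[BS] B. Bhatt, P. Scholze, *Prisms and prismatic cohomology*, Ann. of Math. 196 (2022).

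[CFM+] H. Cai, A. Fayolle, L. Ma, K. Schwede, I. Smirnov, K. Tucker, J. Waldron, *Perfectoid pure and signature pairs*, arXiv:2610.22059.

[CLM+] H. Cai, S. Lee, L. Ma, K. Schwede, K. Tucker, *Perfectoid signature, perfectoid Hilbert–Kunz multiplicity, and an application to local fundamental groups*, arXiv:2209.04046.

[Fe] R. Fedder, *F-purity and rational singularity*, Trans. Amer. Math. Soc. 278 (1983).

[IY] R. Ishizuka, S. Yoshikawa, *A local-global correspondence for perfectoid purity*, arXiv:2604.25265.

[Ka] M. Kawakita, *Inversion of adjunction on log canonicity*, Invent. Math. 167 (2007).

[LL] S. Li, T. Liu, *On the $u^\infty$-torsion submodule of prismatic cohomology*, arXiv:2204.03411.

[MS] L. Ma, K. Schwede, *Singularities in mixed characteristic via perfectoid big Cohen–Macaulay algebras*, Duke Math. J. 170 (2021).

[MeSr] V. B. Mehta, V. Srinivas, *Varieties in positive characteristic with trivial tangent bundle*, Compositio Math. 64 (1987).

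[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[PS] T. Polstra, A. Simpson, *F-purity deforms in $\mathbb Q$-Gorenstein rings*, Int. Math. Res. Not. (2023).

[SS] K. Schwede, A. Simpson, *F-injectivity does not deform*, arXiv:2608.15470.

[ST] K. Sato, S. Takagi, *Arithmetic and geometric deformations of F-pure and F-regular singularities*, arXiv:2103.03721.

[Yo] S. Yoshikawa, *Computation method for perfectoid purity and perfectoid BCM-regularity*, arXiv:2502.06108.
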